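\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bI}{\mathbf I}
\newcommand{\hI}{\widehat{\mathbf I}}
\newcommand{\bN}{\mathbf N}
\newcommand{\bFl}{\mathbf{Fl}}
\newcommand{\Fl}{{\mathcal F\ell}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\dZ}{{}^\dagger\!\mathring Z}
\newcommand{\dW}{{}^\dagger\mathcal W}
\newcommand{\oW}{{}^\dagger\overline{\mathcal W}{}}
\newcommand{\oR}{\overline R{}}
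\newcommand{\CR}{\mathcal R}
\newcommand{\CM}{\mathcal M}
\newcommand{\ca}{\check\alpha}
\newcommand{\cb}{\check\beta}
\newcommand{\se}{\mathsf e}
\newcommand{\sk}{\mathsf k}
\newcommand{\sm}{\mathsf m}
\newcommand{\hy}{\hat y}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\spl}{sp}

\begin{document}

\title{Trigonometric slices, Richardson varieties and Hankel clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finkelberg, Kuznetsov and Rybnikov proved that the space of periodic monopoles is symplectomorphic to an affine open Richardson variety. We extend their theorem to monopoles with arbitrary Dirac singularities: every trigonometric slice of every simple group is Poisson isomorphic to a Richardson variety in the thick affine flag variety. We then take up their cluster conjectures, in all types and degrees. The seeds of generalized minors are connected by mutations with explicit seeds of Hankel determinants, the translations act by mutations, and the Gaiotto--Witten superpotential is positive exactly under a bipartite sign condition. The Hankel seeds extend to all the slices.
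\end{abstract}

\maketitle

\section{Introduction}

\subsection{Periodic monopoles}
Let $G$ be a simple complex algebraic group of adjoint type, with simple coroots $\alpha_i$ and simple roots $\ca_i$, $i\in I$. We normalize the invariant form so that short roots have square length $2$, and put $\check d_i=(\ca_i,\ca_i)/2$. Let $\alpha=\sum a_i\alpha_i$ with $a_i\in\ZZ_{\ge0}$. The space of periodic monopoles, or open trigonometric zastava, $\dZ^\alpha$ consists of the degree $\alpha$ maps from $\PP^1$ to the flag variety which take $\infty$ to the base point of the open Schubert cell and take $0$ into that cell.

Such a map determines rational functions $e_i=R_i/Q_i$, $i\in I$. Their poles $w_{i,r}\in\Gm$ and residues $\rho_{i,r}$, $1\le r\le a_i$, are \'etale birational coordinates. Finkelberg, Kuznetsov and Rybnikov \cite{FKR} constructed a symplectic structure on $\dZ^\alpha$. For $p=(i,r)$ and $q=(j,s)$ its brackets are
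\begin{equation}\label{bracket}
\begin{gathered}
\{w_p,w_q\}=0,\qquad \{w_p,\rho_q\}=\delta_{pq}\check d_iw_p\rho_p,\\
\{\rho_p,\rho_q\}=(\ca_i,\ca_j)\frac{w_p+w_q}{2(w_p-w_q)}\rho_p\rho_q\quad(p\ne q).
\end{gathered}
\end{equation}
(They use $y_{i,r}=\rho_{i,r}Q_i'(w_{i,r})$ in place of $\rho_{i,r}$.) Their main theorem \cite[Theorem 4.13]{FKR} says that $\dZ^\alpha$ is symplectomorphic to an open Richardson variety $R_{v,w}$ in the affine flag variety. Here $w$ is the translate of $v$ by $\alpha$, and there are infinitely many choices of $v$.

\subsection{Dirac singularities}
Place dominant coweights $\lambda_1,\dots,\lambda_N$ at distinct points $z_1,\dots,z_N\in\Gm$, and set $K=\prod(z-z_n)^{\lambda_n}$, $\lambda=\sum\lambda_n$, $\mu=\lambda-\alpha$. These data define a \emph{trigonometric slice} $\oW^K_\mu$, which is $\dZ^\alpha$ for $K=1$. The relation between slices and Richardson varieties was left open in \cite[1.5]{FKR}. The difficulty is that a slice involves at least three points of $\PP^1$, and a Richardson variety only two.

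The missing points are present in Kashiwara's thick flag scheme $\bFl$. Besides the Schubert cells, the Iwahori group $\bI\subset G[z]$ has finite-dimensional orbits $\bI\cdot Kw$ in $\bFl$. Let $R^K_{v,w}$ be the intersection of such an orbit with the opposite cell of $v$. It has a natural partial closure $\oR^K_{v,w}$. Our first result (Theorem~\ref{main}) is that for all $G$, $K$, $\mu$ the bracket \eqref{bracket} is regular on $\oW^K_\mu$, and that there is a \emph{Poisson isomorphism}
\[
\oW^K_\mu\iso\oR^K_{v,w},\qquad w=z^{-\mu}v,
\]
whenever $v$ and $w$ are dominant in the sense of Section~\ref{notation}. Moreover, $R^K_{v,w}$ is a symplectic leaf of $\bFl$. The theorem of \cite{FKR} is the case $K=1$.

\subsection{Clusters}
For dominant $\alpha$, a seed of generalized minors on $\dZ^\alpha$ is proposed in \cite[Section 5]{FKR}. The authors observe that their seeds vary with $v$, and conjecture that the translations $\eta_i\colon\rho_{i,r}\mapsto w_{i,r}\rho_{i,r}$ are compositions of mutations up to frozen variables. They ask for formulas like the Hankel determinants known for $SL_2$. They also expect the Gaiotto--Witten superpotential
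\begin{equation}\label{GW}
\sum_{i,p}\kappa_{i,p}h_{i,p}-\log F_\alpha+\mathrm{const},\qquad h_{i,p}=\sum_r\rho_{i,r}w_{i,r}^p,
\end{equation}
to be totally positive for $\kappa_{i,p}\ge0$. Here $F_\alpha$ is the equation of the boundary of zastava. We prove the following for every $G$ and every $\alpha$.

(a) All $v$ and all reduced words give one and the same cluster structure on $\dZ^\alpha$, up to frozen factors. It contains the seed of \cite{FKR}, and the $\eta_i$ act on it by mutations (Theorem~\ref{standard}).

(b) Each ordering of $I$ gives a seed of this structure made of Hankel determinants. It extends to every slice, and we write down its exchange relations. The functions on a natural torus bundle over the slice form the corresponding upper cluster algebra (Theorem~\ref{seed}). For slices the word ``upper'' cannot be omitted (Remark~\ref{markov}).

(c) The functions $h_{i,p}$ are cluster monomials and $F_\alpha$ is a frozen monomial. A monopole is totally positive when each $e_i$ is a Stieltjes function, with the poles of adjacent colours on \emph{opposite} rays. This yields a necessary and sufficient condition for positivity of \eqref{GW} (Theorem~\ref{positive}). The expectation of \cite{FKR} holds after substituting $-z$ for $z$ at every other vertex of the Dynkin diagram. Without this correction it fails as soon as the support of $\alpha$ contains an edge.

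We do not treat quantization, or the tropical points of \eqref{GW}.

\subsection{Relation to Richardson varieties and Coulomb branches}
For $SL_2$ and $K=1$ the Hankel cluster structure and its shift are due to Gekhtman, Shapiro and Vainshtein \cite{GSV}. Dobrovolska compared it with generalized minors in the appendix to \cite{FKR}. Two general constructions have appeared since. Bao and Ye \cite{BY}, building on \cite{SW}, proved that Kac--Moody open Richardson varieties have upper cluster structures, so $\dZ^\alpha$ has one for each $v$. Schrader and Shapiro \cite{SS} proved that quantized $K$-theoretic Coulomb branches of loopless quivers are upper cluster $\mathcal X$-algebras, with Dehn twists acting by mutations and fundamental monopole operators among the cluster monomials. The slices of simply laced groups are such Coulomb branches, and the seed in (b) is modelled on theirs. What is new in (a) and (b) is that a seed of this kind lies in the Richardson mutation class, and that $G$ need not be simply laced.

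Two of our tools have close antecedents. Section~\ref{tori} is an algebraic form of the description of cluster varieties by toric models \cite{GHK,HK}. In Section~\ref{clusters} we use flips of the kind introduced in \cite{SW,GLS} to verify, for the varieties at hand, an affine analogue of the splicing conjecture of \cite{GKSS}.

\subsection{Contents}
Section~\ref{slices} presents the slices as double quotients. Section~\ref{rich} identifies them with Richardson varieties and computes the Poisson bracket. Section~\ref{tori} attaches a seed to an open torus. Section~\ref{clusters} compares the open tori in $\dZ^\alpha$. Section~\ref{explicit} contains the exchange relations and the positivity criterion.

\section{Trigonometric slices}\label{slices}

\subsection{Notation}\label{notation}
Fix opposite Borel subgroups $B=TU$ and $B_-=TU_-$, root vectors with $(\se_{\cb},\se_{-\cb})=1$, and the homomorphisms $\chi_i\colon U\to\mathbb G_a$ with $d\chi_i(\se_{\ca_j})=\delta_{ij}$. A Gauss decomposition is written $g=g_+g_0g_-\in UTU_-$. For $i\ne j$ we put $m_{ij}=-\langle\alpha_i,\ca_j\rangle$. Let $W_e\supset W_a$ be the extended and the ordinary affine Weyl groups. A coweight $\nu$ gives an element $z^\nu\in W_e$.

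The loops with value in $B$ at $0$ form subgroups $\bI\subset G[z]$ and $\hI\subset G[[z]]$. The loops with value in $B_-$, resp.\ $U_-$, at $\infty$ form subgroups $\bI_-\supset\bN_-$ of $G[[z^{-1}]]$. For $u\in W_e$, each of the groups $u\hI u^{-1}$, $u\bN_-u^{-1}$ is the product of its intersections with the loop groups of $U$, $T$, $U_-$ (Iwahori factorization).

For a positive root $\cb$ there is an integer $\ell_u(\cb)$ such that $\Lie(u\bI u^{-1})$ contains $z^k\se_{\cb}$ iff $k\ge\ell_u(\cb)$, and contains $z^k\se_{-\cb}$ iff $k>-\ell_u(\cb)$. The remaining vectors $z^k\se_{\pm\cb}$ lie in $\Lie(u\bN_-u^{-1})$. We have $\ell_{z^\nu u}(\cb)=\ell_u(\cb)+\langle\nu,\cb\rangle$, and the length of $u$ is $\ell(u)=\sum_{\cb>0}|\ell_u(\cb)|$. We call $u$ \emph{dominant} if all $\ell_u(\cb)\ge0$.

An element of $U(\CC(z))$ or $U_-(\CC(z))$ is \emph{$u$-normal} if its expansion at $0$ lies in $u\hI u^{-1}$ and its expansion at $\infty$ lies in $u\bN_-u^{-1}$.

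\begin{Lem}\label{normal}
Each left or right coset of $U[z^{\pm1}]$ in $U(\CC(z))$ contains exactly one $u$-normal element. The same holds for $U_-$.
\end{Lem}

\begin{proof}
For every $k$ the space $\CC(z)$ is the direct sum of $\CC[z^{\pm1}]$ and $z^k\{f: f(0)\ne\infty,\ f(\infty)=0\}$. Apply this to the successive quotients of the central series of $U$.
\end{proof}

This decomposition also works over any base ring, for fractions whose denominator is monic with invertible constant term. So passing to normal representatives is algebraic in the families considered below.

\subsection{A double quotient}\label{double}
Let $\CM^K_\mu$ be the set of $g\in G(\CC(z))$ such that

(M1) $g$ is regular on $\Gm\setminus\{z_1,\dots,z_N\}$, and its image in the affine Grassmannian at $z_n$ lies in $\overline\Gr{}^{\lambda_n}$;

(M2) $g$ has a Gauss decomposition, $g_0(\infty)=1$, and $g_0z^\mu\in T[[z]]$ at $0$.

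By \cite[2(xi)]{BFN}, the generalized slice in the affine Grassmannian is the affine variety of $\gamma\in G(\CC(z))$ which satisfy (M1), are regular at $0$, and have $\gamma_+$, $\gamma_0z^{-\mu}$, $\gamma_-$ equal to $1$ at $\infty$. The trigonometric slice $\oW^K_\mu$ is its affine open subset $\gamma(0)\in BB_-$. Setting $g=\gamma z^{-\mu}$ and applying Lemma~\ref{normal}, we get
\[
\oW^K_\mu=U[z^{\pm1}]\backslash\CM^K_\mu/U_-[z^{\pm1}].
\]
Let $\dW^K_\mu$ be the open subset where the image at each $z_n$ lies in $\Gr^{\lambda_n}$. For $K=1$ the map $\gamma\mapsto\gamma B_-$ identifies the slice with $\dZ^\alpha$, see \cite[Section 2]{BFN}. (Our labelling of degrees differs from that of \cite{BFN,FKR} by the involution $-w_0$.)

\subsection{Coordinates}
Put $\sk=Kz^{-\lambda}$. For $g\in\CM^K_\mu$ we have
\[
g_0=\sk\prod_i(Q_i/z^{a_i})^{-\alpha_i},
\]
where $Q_i$ is a monic polynomial of degree $a_i$ with $Q_i(0)\neq0$. Up to a fixed factor, $Q_i$ is the lowest matrix coefficient of $g$ in the module of lowest weight $-\check\omega_i$. The function $e_i=\chi_i(g_+)$ is well defined on the double quotient modulo $\CC[z^{\pm1}]$. For $1$-normal $g_+$ it equals $R_i/Q_i$, where $R_i$ is a polynomial of degree less than $a_i$. This defines $w_{i,r}$, $\rho_{i,r}$ and the regular functions $h_{i,p}$, $p\in\ZZ$, on every slice.

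We use three facts about $\dZ^\alpha$ from \cite{FKMM,BDF}. The functions $w_{i,r},\rho_{i,r}$ are \'etale birational coordinates. A point at which $Q_i,Q_j$ are coprime for all adjacent $i,j$ is determined by the $e_i$ (by factorization). The function $F_\alpha$ is invertible, and is the product of positive powers of all the $\rho_{i,r}$ and a function of the $w_{i,r}$.

\subsection{Translations and multiplication}\label{mult}
A coweight $\nu$ acts by $\eta_\nu(g)=z^\nu gz^{-\nu}$. This multiplies $\rho_{i,r}$ by $w_{i,r}^{\langle\nu,\ca_i\rangle}$, so the fundamental coweights give the $\eta_i$ of \cite{FKR}. For $u\in W_e$ define
\[
\sm_u\colon\dZ^\gamma\times\dZ^\beta\to\dZ^{\gamma+\beta},\qquad(g,g')\mapsto gg',
\]
where the representatives are chosen with $g_-$ and $g'_+$ both $u$-normal (cf.\ the multiplication of slices in \cite{FT}). The product satisfies (M2) by the Iwahori factorization of $g_-g'_+$ at $0$ and $\infty$. Clearly
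\begin{equation}\label{conj}
\eta_\nu\circ\sm_u=\sm_{z^\nu u}\circ(\eta_\nu\times\eta_\nu).
\end{equation}

\section{Richardson varieties in the thick flag variety}\label{rich}

\subsection{Iwahori orbits}\label{orbits}
Let $\bFl=G((z^{-1}))/\bI$, with cells $\bFl_v=\bN_-v$ and $\Fl^w=\bI w$. Its subset $G(\CC(z))/\bI$ is the restricted product of the thin flag variety at $0$ and the affine Grassmannians at the points of $\Gm$. So we have locally closed $\bI$-stable subvarieties
\[
Z^K_w=\Fl^w\times\prod_n\Gr^{\lambda_n}\ \subset\ \overline Z{}^K_w=\Fl^w\times\prod_n\overline\Gr{}^{\lambda_n}\ \subset\ \bFl .
\]
By the Chinese remainder theorem $Z^K_w=\bI\cdot Kw$. We put $R^K_{v,w}=Z^K_w\cap\bFl_v$ and $\oR^K_{v,w}=\overline Z{}^K_w\cap\bFl_v$, and omit $K$ when $K=1$.

We recall the Kazhdan--Lusztig charts, cf.\ \cite{KWY}. The group $u\bN_-u^{-1}$ is the product, in either order, of $N_u^+=\bI\cap u\bN_-u^{-1}$ and $N_u^-=\bN_-\cap u\bN_-u^{-1}$. A point of the affine open set $O_u=u\bFl_1$ is therefore uniquely written as
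\begin{equation}\label{factor}
F=n_+n_-u=n_-'n_+'u,\qquad n_\pm,n'_\pm\in N_u^\pm .
\end{equation}
The map $\spl_u(F)=(n_+'u,n_-u)$ is an isomorphism $O_u\iso\Fl^u\times\bFl_u$, since $n_+$ and $n'_-$ are recovered by factoring $n_-n_+'^{-1}$. Its first component is in the $\bN_-$-orbit of $F$ and its second is in the $\bI$-orbit of $F$. Hence
\[
\spl_u\colon R_{v,w}\cap O_u\iso R_{v,u}\times R_{u,w}.
\]
Also, for every $N_v^+$-stable subvariety $Z\subset\bFl$,
\begin{equation}\label{KL}
Z\cap O_v\cong N_v^+\times(Z\cap\bFl_v).
\end{equation}
It follows that a nonempty $\oR^K_{v,w}$ is irreducible and normal of dimension $\dim Z^K_w-\ell(v)$. Its open subset $R^K_{v,w}$ is smooth, with complement of codimension at least $2$. Finally, $\Pic\prod\Gr^{\lambda_n}\to\Pic R^K_{v,w}$ is surjective.

\begin{Prop}\label{Psi}
Let $v$ and $w=z^{-\mu}v$ be dominant. Represent a point of $\oW^K_\mu$ by $g$ with $1$-normal $g_+$ and $v$-normal $g_-$, and put $\Psi_v(g)=gv\in\bFl$. Then $\Psi_v$ is an isomorphism $\oW^K_\mu\iso\oR^K_{v,w}$ taking $\dW^K_\mu$ onto $R^K_{v,w}$. For any $h\in\bN_-$ with $hv\in\oR^K_{v,w}$, the point $\Psi_v^{-1}(hv)$ is the double coset of $h$.
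\end{Prop}

\begin{proof}
A point of $\bFl_v$ is $gv$ for a unique $g\in N_v^-$. Since $v$ is dominant, the condition $g\in N_v^-$ means that at $\infty$ we have $g_+\in\bN_-$, $g_0(\infty)=1$ and $g_-\in v\bN_-v^{-1}$.

The point $gv=gz^\mu w$ lies in $\overline Z{}^K_w$ iff $g$ is rational, satisfies (M1), and $gz^\mu\in\hI\cdot w\hI w^{-1}$ at $0$. Since $w$ is dominant, the Iwahori factorization gives
\[
\hI\cdot w\hI w^{-1}=U[[z]]\cdot T[[z]]\cdot\big(U_-((z))\cap w\hI w^{-1}\big).
\]
So the last condition means that $g_+\in\hI$, $g_0z^\mu\in T[[z]]$ and $g_-\in v\hI v^{-1}$. Altogether, $gv\in\oR^K_{v,w}$ iff $g\in\CM^K_\mu$, $g_+$ is $1$-normal and $g_-$ is $v$-normal. Thus $\Psi_v$ is bijective. Both $\Psi_v$ and its inverse only change the normalization of $g_-$, so they are morphisms. The last claim holds because the stabilizer of $v$ in $\bN_-$ lies in $U_-[z^{\pm1}]$.
\end{proof}

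For $K=1$ and $v=z^\nu w_0$ the inverse of $\Psi_v$ is the map of \cite[Proposition 4.3]{FKR}.

\subsection{Two open subsets}\label{two}
Since the $\lambda_n$ are dominant, conjugation by $\sk^{-1}$ maps $U_-[z^{\pm1}]$ into itself. So $\jmath(g)=g\sk$ is a morphism $\dZ^\alpha\to\dW^K_\mu$, as in \cite{BFN}. It does not change $g_+$, hence is injective. Both varieties are smooth and irreducible of dimension $2|\alpha|=2\sum a_i$, so $\jmath$ is an open embedding. We regard $\dZ^\alpha$ as a subset of the slice via $\jmath$. In particular, $w_{i,r},\rho_{i,r}$ are \'etale birational coordinates on the slice.

Transposition (the Chevalley anti-involution fixing $T$) acts on the double quotient. It turns $\jmath$ into another open embedding $\jmath'(g)=\sk g$, which multiplies $\rho_{i,r}$ by $\ca_i(\sk)(w_{i,r})$.

\subsection{The Poisson structure}\label{poisson}
Let $\theta=\frac{z+\zeta}{2(z-\zeta)}$, and let $(\mathsf h_a)$ be an orthonormal basis of $\ft=\Lie T$. The trigonometric $r$-matrix is
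\[
r(z,\zeta)=\theta\sum_a\mathsf h_a\otimes\mathsf h_a+\sum_{\cb>0}\Big((\theta+\tfrac12)\,\se_{-\cb}\otimes\se_{\cb}+(\theta-\tfrac12)\,\se_{\cb}\otimes\se_{-\cb}\Big).
\]
Expanded in $\zeta/z$, it lies in $\fri_-\widehat\otimes\,\fri$, where $\fri=\Lie\bI=\ft\oplus\fn$ and $\fri_-=\Lie\bI_-=\ft\oplus\fn_-$. The standard Poisson bivector $\pi$ on $\bFl$ is the image of $r$ under the left action. The group $G((z^{-1}))$ carries the Sklyanin bracket, given by $r$ acting on the left minus $r$ acting on the right, and $\bI_-$ is a Poisson subgroup. Since $\pi$ vanishes at $v$, the orbit map $\bI_-\to\bFl_v$ is Poisson. See \cite[Lecture 6]{ES} and \cite[4.10]{FKR}.

Pair two elements of $\mathfrak g((z^{-1}))$ by the constant term of their scalar product. If $F=g\bI$ has stabilizer $\fq=\Ad_g\fri$, then $T^*_F\bFl=\fq^\perp=\Ad_g\fn$. Write $x\in\fq^\perp$ as $x_++x_-$, where $x_+\in\fri$ and $x_-\in\fri_-$ have equal $\ft$-components. Then
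\begin{equation}\label{sharp}
\pi^\sharp(x)=x_+F=-x_-F.
\end{equation}
Hence subvarieties stable under $\bI$ or $\bI_-$ are Poisson, and so are $R^K_{v,w}$ and $\oR^K_{v,w}$.

\begin{Thm}\label{main}
Let $v$ and $w=z^{-\mu}v$ be dominant. The bracket \eqref{bracket} extends to a Poisson structure on $\oW^K_\mu$, and $\Psi_v\colon\oW^K_\mu\iso\oR^K_{v,w}$ is a Poisson isomorphism. It restricts to a symplectomorphism of $\dW^K_\mu$ onto $R^K_{v,w}$, which is a symplectic leaf of $\bFl$.
\end{Thm}

\begin{proof}
We first compute $\pi$ in coordinates. View $\chi_i$ as a function on the open cell $U\subset G/B_-$. The coefficients of $e_i(z)=\chi_i(g(z)B_-)$ are functions of $g\in\bI_-$, and they descend to $\bFl_v$. Each term of $r$ has a factor in $\Lie B_-$, so the right action contributes nothing to their Sklyanin brackets. Under the left action, $\mathsf h\chi_i=\ca_i(\mathsf h)\chi_i$, and $\se_{\cb}\chi_i=\delta_{\cb,\ca_i}$ for $\cb>0$. Put $s_{ij}(z)=(\se_{-\ca_j}\chi_i)(g(z)B_-)$. Then $s_{ii}=-\check d_ie_i^2$ and
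\begin{equation}\label{ee}
\{e_i(z),e_j(\zeta)\}=\theta\,(\ca_i,\ca_j)\,e_i(z)e_j(\zeta)+(\theta+\tfrac12)s_{ij}(z)+(\theta-\tfrac12)s_{ji}(\zeta).
\end{equation}
On $\oR^K_{v,w}$ this is an identity of rational functions, and $e_i(z)=\sum_r\rho_{i,r}/(z-w_{i,r})$.

Let $p=(i,r)\ne q=(j,s)$. Expand \eqref{ee} near $z=w_p$, $\zeta=w_q$, and keep the terms with negative powers of both $z-w_p$ and $\zeta-w_q$. On the right only the first summand contributes, and it has simple poles. This gives \eqref{bracket} for $p\ne q$. Next let $i=j$ and take the coefficient of $(z-w_p)^{-2}$. We get $\{w_p,e_i(\zeta)\}=\check d_iw_p\rho_p/(\zeta-w_p)$, which is the remaining relation.

It is left to show that $\pi^\sharp$ maps onto the tangent space of $R^K_{v,w}$ at each point $F$. We argue in the manner of \cite{EL}. A tangent vector is $y_+F=-y_-F$ with $y_+\in\fri$, $y_-\in\fri_-$, so that $y_++y_-\in\fq$. The elements $v,w$ have the same image $\bar w$ in the finite Weyl group. Write $F=\gamma Kw=\gamma'v$ with $\gamma\in\bI$, $\gamma'\in\bN_-$. For $t,t'\in\ft$ the elements $\Ad_\gamma t\in\fq\cap\fri$ and $\Ad_{\gamma'}t'\in\fq\cap\fri_-$ have $\ft$-components $t,t'$. Their images in $\fq/\fq^\perp=\ft$ are $\bar w^{-1}t$ and $\bar w^{-1}t'$. Add them to $y_+$ and $y_-$; this does not change the tangent vector. As $t-t'$ and $t+t'$ are arbitrary, we can arrange that $y_\pm$ have equal $\ft$-components and $y_++y_-\in\fq^\perp$. Now apply \eqref{sharp}.
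\end{proof}

Order the indices $p$, and write $\alpha_p,\ca_p,\check d_p$ for $\alpha_i,\ca_i,\check d_i$ when $p=(i,r)$. By \eqref{bracket}, the functions $\xi_q=\rho_q\prod_{p<q}\big((w_q-w_p)/\sqrt{w_pw_q}\,\big)^{\langle\alpha_p,\ca_q\rangle}$ Poisson commute. So the symplectic form of $\dW^K_\mu$ is
\begin{equation}\label{form}
\Omega=\sum_q\check d_q^{\,-1}\,d\log\xi_q\wedge d\log w_q .
\end{equation}

\begin{Rem}
The varieties $R^K_{v,w}$, for all $K,v,w$, exhaust the locus where $\pi$ has finite rank. Indeed, $\fq^\perp+\fn_-$ has finite codimension. So by \eqref{sharp} the rank at $g\bI$ is finite iff the $\CC[z]$-module $\fri/(\fri\cap\fq)$ is finite-dimensional. This holds iff $\Ad_g$ has rational entries.
\end{Rem}

\section{Open tori and seeds}\label{tori}

\subsection{Charts}
Call a rational $2$-form \emph{logarithmic} if over a finite extension of the function field it is a linear combination of forms $d\log f\wedge d\log f'$. Such a form has logarithmic poles along every divisor. If it is regular on a torus, it is therefore translation invariant.

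In this section $X$ is a smooth irreducible quasi-affine variety with a logarithmic symplectic form $\Omega$. We are given a principal bundle $\widetilde X\to X$ under a torus $H$ with $\Pic\widetilde X=0$, and we put $\CR=\Gamma(\widetilde X,\mathcal O)$. By Section~\ref{orbits} and \eqref{form}, an example is $X=\dW^K_\mu$ with the bundle $\widetilde{\mathcal W}^K_\mu$ given by a basis of the free group $\Pic\prod\Gr^{\lambda_n}$. In this case $\CR^H=\CC[\oW^K_\mu]$. For $K=1$ we have $H=1$ and $\CR=\CC[\dZ^\alpha]$.

A \emph{chart} is a sequence $\mathbf x=(x_1,\dots,x_n)$ of $H$-homogeneous elements of $\CR$ with the following properties: $x_1,\dots,x_m$ are equations of distinct prime divisors $D_1,\dots,D_m$; the other $x_j$ (the frozen variables) are invertible; and $\CR[(x_1\cdots x_m)^{-1}]$ is the Laurent polynomial ring $L(\mathbf x)$. An open torus in $X$ gives a chart, in which $D_1,\dots,D_m$ are the components of the complement of its preimage.

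A \emph{seed} on a chart is a collection $\hy_k=t_k\prod_jx_j^{b_{jk}}$, $k\le m$, with $t_k\in\CC^\times$. We require that each exponent vector is primitive, that $\hy_k=-1$ on $D_k$, and that $(b_{jk})_{j,k\le m}$ is skew-symmetrizable. Mutation at $k$ is given by the usual formulas \cite{FZ}:
\[
x_k'=\frac{1+\hy_k}{x_k}\prod_jx_j^{[-b_{jk}]_+},\qquad
\hy_k'=\hy_k^{-1},\qquad
\hy_j'=\hy_j\,\hy_k^{[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}\quad(j\neq k).
\]
The $\hy'_j$ are constants times monomials in the new variables, with the mutated matrix of exponents. The \emph{upper cluster algebra} is the intersection of the Laurent rings of all iterated mutations. The constants $t_k$ may be viewed as specialized frozen variables.

\begin{Prop}\label{recog}
{\rm(a)} Every chart carries a seed, and each $\hy_k$ is unique up to inversion. The form $\Omega$ has constant coefficients in the basis $d\log x_j\wedge d\log x_l$. If $H=1$, rescaling the $x_j$ makes all $t_k=1$.

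{\rm(b)} The mutation of a seed at $k$ is again a seed on a chart, and
\[
\CR[x_j^{-1}:j\ne k]=\CC[x_j^{\pm1}:j\ne k][x_k,x_k'].
\]

{\rm(c)} The upper cluster algebra of any seed is $\CR$.
\end{Prop}

\begin{proof}
By quasi-affineness, the image in $X$ of $\{x_1\cdots x_m\ne0\}$ is open in the torus $\TT=\operatorname{Spec}L(\mathbf x)^H$, with complement of codimension at least $2$. So $\Omega$ is an invariant symplectic form on $\TT$. Its top power times the invariant volume form along the fibres is a multiple of $\mathrm{vol}=\bigwedge d\log x_j$. Hence $\mathrm{vol}$ is regular and nowhere zero on $\widetilde X$.

\emph{Step 1: the valuation of $D_k$.} Let $X_k=\{x_j\ne0\text{ for }j\ne k\}$, and let $p$ be the map $(x_j)_{j\ne k}$ from $X_k$ to a torus with invariant volume form $\mathrm{vol}'$. The form $dx_k\wedge p^*\mathrm{vol}'=\pm x_k\mathrm{vol}$ has a simple zero along $D_k$. It would have no zero if $p(D_k)$ were dense, and a zero of order at least $c$ if $p(D_k)$ had codimension $c$. So $p(D_k)$ is dense in an irreducible hypersurface $f=0$.

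We get a birational morphism from $X_k$ to the normal variety $Y=\{x_kx'=f\}$. It takes a general point of $D_k$ to a smooth point of $Y$. It is \'etale there, since $\mathrm{vol}$ is also a volume form on the smooth locus of $Y$. Thus $D_k$ has the same valuation as the divisor $x_k=0$ of $Y$. That is, for Laurent polynomials $\phi_s$ in the other variables,
\begin{equation}\label{val}
\ord_{D_k}\sum_sx_k^s\phi_s=\min_s\,(s+\ord_f\phi_s),\qquad\text{and}\qquad\Gamma(X_k,\mathcal O)=\CC[Y].
\end{equation}

\emph{Step 2: $f$ is a binomial.} Let $D'$ be the closure of the hypersurface $f=0$ in $\{x_1\cdots x_m\ne0\}$. Like $D_k$, it is the preimage of a prime divisor of $X$, denoted by the same letter. Let $\varepsilon_k$ be the cocharacter of $\TT$ induced by scaling $x_k$. If $\varepsilon_k=0$, then by \eqref{val} the divisors $D_k\neq D'$ define the same valuation of $\CC(X)$, which is absurd. So the invariant form $\vartheta=\Omega(\varepsilon_k,\cdot)$ is nonzero. Its restriction to $D_k$ is the residue of $\Omega$, hence vanishes. Therefore the hypersurface $f=0$ is tangent to $\ker\vartheta$, and is a coset of a subtorus. This means that $f=1+\hy_k$ up to a unit, where $\hy_k$ is a constant times a primitive monomial and $\vartheta=d_k\,d\log\hy_k$ with $d_k\in\CC^\times$.

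We have $d_kb_{jk}=\Omega(\varepsilon_k,\varepsilon_j)=-d_jb_{kj}$. Invert some of the $\hy_k$ so that $0\le\arg d_k<\pi$ for all $k$. Then $d_k/d_j$ is a positive rational number whenever $b_{jk}\ne0$, and we have a seed. If $H=1$ the $\varepsilon_k$ are linearly independent, hence so are the exponent vectors. This proves (a).

\emph{Step 3: $\hy_j\ne\hy_k^{\pm1}$ for $j\ne k$.} Otherwise $\varepsilon_j=l_j\varepsilon$ and $\varepsilon_k=l_k\varepsilon$ for a primitive cocharacter $\varepsilon$. Decompose $\phi\in\CC[\TT]$ into its components $\phi_s$ of $\varepsilon$-weight $s$. By \eqref{val}, the orders of $\phi$ along $D_j$, $D_k$, $D'$ are $\min_s(ls+\ord_f\phi_s)$ with $l=l_j,l_k,0$ respectively. The three divisors are distinct, so the three values of $l$ are distinct. Let $D$ be the divisor with the middle value. If $\phi$ is regular on $X$, each $\phi_s$ has nonnegative order along all three divisors, so it vanishes on $D$ unless $s=0$. Also $1+\hy_k$ has weight $0$ and vanishes on $D$. Thus the restrictions to $D$ of regular functions on $X$ have transcendence degree at most $\dim X-2$. This contradicts quasi-affineness.

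\emph{Step 4: mutation.} The binomial $x_kx_k'$ does not vanish on $D_j$ for $j\ne k$. Indeed, if $b_{jk}\neq0$ then exactly one of its terms vanishes there, and if $b_{jk}=0$ we use Step 3. By Step 1, $x_k'$ is then an equation of $D'$, the mutated variables form a chart, and the formula in (b) holds. Let $j\neq k$. If $b_{kj}>0$, then $\hy_k^{-1}$ vanishes on $D_j$; if $b_{kj}<0$, then $\hy_k$ does. In all cases $\hy_j'=\hy_j=-1$ on $D_j$. Matrix mutation preserves primitivity of columns and skew-symmetrizability, so (b) follows.

By (b), $\CR$ is contained in the upper cluster algebra. Conversely, every prime divisor of $\widetilde X$ meets the locus where the variables of $\mathbf x$, or of one of its $m$ mutations, are all nonzero. So an element of the upper cluster algebra has no poles.
\end{proof}

\subsection{Equivalent tori}\label{equiv}
Suppose that $X$ is affine and $H=1$. Then open tori in $X$ are the same as charts up to frozen factors and a change of basis of the frozen monomials. Call two open tori \emph{equivalent} if they are connected by mutations. By Step 1, the mutation of a torus at $D_k$ depends only on the torus and the valuation $\ord_{D_k}$. Hence equivalence is preserved by isomorphisms, by products, and by open embeddings of such varieties.

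\section{Clusters on trigonometric zastava}\label{clusters}

\subsection{A grid of codistances}\label{grid}
In this section $K=1$. Right multiplication by an element of length zero changes neither $\ell_v$ nor the Richardson variety, so we take $v\in W_a$. Let $v\le u\le w$ be dominant elements which differ by translations. Then $R_{v,w}$, $R_{v,u}$, $R_{u,w}$ are spaces of periodic monopoles, and Section~\ref{equiv} applies to them.

We use the twin building of the polynomial loop group \cite[Sections 5.8 and 6.3]{AB}. Its positive chambers are the points $F$ of the thin flag variety, and its negative chambers are the cosets $E=g\bI_-$ of polynomial loops. The codistance $\delta(E,F)$ is the element $y$ with $F\in g\bFl_y$. For a simple reflection $s$ it has the following property, and the symmetric one for panels of $F$.

(T) If $s\delta(E,F)<\delta(E,F)$, then all other chambers in the $s$-panel of $E$ have codistance $s\delta(E,F)$ to $F$. Otherwise exactly one of them does.

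Fix reduced words $\mathbf u,\mathbf w$ for $u,w$, of lengths $m,l$. Let $u_a$ be the product of the first $a$ letters of $\mathbf u$, and $E_a=u_a\bI_-$. For $F\in R_{v,w}$ let $F_0=\bI,F_1,\dots,F_l=F$ be the gallery of type $\mathbf w$, and put $\delta_{a,b}=\delta(E_a,F_b)$. In particular $\delta_{a,0}=u_a^{-1}$ and $\delta_{0,l}=v$. If $y$ is the generic value of $\delta_{a,b}$ on $R_{v,w}$, then $\delta_{a,b}=y$ iff $F_b\in u_aO_y$, which defines an affine open set.

A \emph{path} $\omega$ goes from $(m,0)$ to $(0,l)$ by steps $(-1,0)$ and $(0,1)$. Let $\TT_\omega\subset R_{v,w}$ be the set where $\delta_{a,b}$ is generic at all vertices of $\omega$. The path through $(0,0)$ gives the open stratum $\TT^D_{\mathbf w}$ of the Deodhar decomposition, which is a torus \cite{De,BD}.

\begin{Lem}\label{flip}
Every $\TT_\omega$ is a torus equivalent to $\TT^D_{\mathbf w}$.
\end{Lem}

\begin{proof}
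Assume this for $\omega$, and let $\omega'$ be obtained by replacing a vertex $(a,b)$ with $(a+1,b+1)$. It suffices to treat $\omega'$. Let $Y$ be the affine open set where the codistances are generic at the common vertices. Let $s,t$ be the types of the panels $P\ni E_a,E_{a+1}$ and $P'\ni F_b,F_{b+1}$, and let $y$ be the value of $\delta_{a+1,b}$ on $Y$.

Suppose $sy\ne yt$. By (T), one pair in $P\times P'$ has the longest of the four codistances $y,sy,yt,syt$. The codistance of any other pair records which members it shares with this one. So $\delta_{a+1,b}$ and $\delta_{a,b+1}$ determine $\delta_{a,b}$ and $\delta_{a+1,b+1}$, and $\TT_\omega=Y=\TT_{\omega'}$.

Suppose $sy=yt$. On $Y$ write $F_b=n(F)u_{a+1}y$, where the polynomial loop $n(F)\in u_{a+1}N_y^-u_{a+1}^{-1}$ depends algebraically on $F$ and fixes $E_{a+1}$. Let $\varphi_F$ be the conjugate by $n(F)$ of the root $SL_2$ of the reflection $u_{a+1}su_{a+1}^{-1}$. It acts on both $P$ and $P'$ as on $\PP^1$. This identifies the panels, and a pair has the longer of the codistances $y,sy$ iff its members coincide. We obtain four points of $\PP^1$ with $E_a\ne E_{a+1}$ and $F_b\ne F_{b+1}$. Each of the conditions $E_{a+1}=F_b$ and $E_a=F_{b+1}$ holds everywhere or nowhere on $Y$. If one of them holds, then $E_a\ne F_b$ and $E_{a+1}\ne F_{b+1}$, and again $\TT_\omega=\TT_{\omega'}$.

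Assume that neither holds. We claim that $D=\{E_a=F_b\}$ and $D'=\{E_{a+1}=F_{b+1}\}$ are irreducible proper subsets of $Y$, neither containing the other. Let $\mathcal Y\subset Y\times SL_2$ be the open set of $(F,\gamma)$ with $\gamma E_a\ne E_{a+1}$ and $\gamma F_{b+1}\ne F_b$. For such a pair apply $\varphi_F(\gamma)$ to $E_0,\dots,E_a$ and $F_{b+1},\dots,F_l$, leaving the other chambers in place. We get two galleries without repetitions, with unchanged codistances at the common vertices. Since $\delta(E_m,F_0)=u^{-1}$, property (T) shows that the new $E_0$ is opposite to $F_0$. Move it back to $\bI_-$ by the unique element of the unipotent radical of $\bI$ which does so. By (T), this restores all of $E_0,\dots,E_m$. The resulting last chamber of the positive gallery defines a morphism $\Phi\colon\mathcal Y\to Y$ with $\Phi(F,1)=F$. The sets $\Phi^{-1}(D)=\{\gamma E_a=F_b\}$ and $\Phi^{-1}(D')=\{\gamma F_{b+1}=E_{a+1}\}$ are open in bundles over $Y$ whose fibres are cosets of Borel subgroups. So they are irreducible. By double transitivity of $SL_2$, neither contains the other. As $\Phi$ is surjective, the claim follows.

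Thus $\TT_\omega=Y\setminus D$ and $\TT_{\omega'}=Y\setminus D'$. These sets are affine, so $D$ and $D'$ are divisors. Let $x_k$ be the variable of the chart of $\TT_\omega$ which vanishes on $D$. Then $Y$ is an affine open subset of $X_k$ meeting all its prime divisors, so $Y=X_k$. The cross-ratio
\[
\chi=\frac{[E_a,E_{a+1}]\,[F_b,F_{b+1}]}{[E_a,F_{b+1}]\,[F_b,E_{a+1}]}
\]
is invertible on $Y$, hence is a constant times a monomial in the $x_j$, $j\ne k$. The zero set of $\chi-1$ is $D\cup D'$. Since $\chi-1$ vanishes on $D$, it is divisible by $1+\hy_k$, so it also vanishes on $\{x_k'=0\}$. Therefore $D'=\{x_k'=0\}$, and $\TT_{\omega'}$ is the mutation of $\TT_\omega$ at $k$.
\end{proof}

\begin{Cor}\label{splice}
The tori $\TT^D_{\mathbf w}\subset R_{v,w}$ are all equivalent; call the tori in their class \emph{standard}. The map $\spl_u^{-1}$ takes a product of standard tori of $R_{v,u}$ and $R_{u,w}$ to a standard torus of $R_{v,w}$.
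\end{Cor}

\begin{proof}
Let $\omega$ be the path through $(m,l)$. Note that $N_u^-$ fixes every $E_a$, while $N_u^+$ fixes $E_m$ and $F_0$.

If $u=w$, the $\delta_{m,b}$ are constant. So $\TT_\omega$ is the set $\TT^L_{\mathbf u}$ where all $\delta(E_a,F)$ are generic, and it does not involve $\mathbf w$. By the lemma it is equivalent to $\TT^D_{\mathbf w}$ for every $\mathbf w$, which proves the first claim. If $u=v$, the $\delta_{a,l}$ are constant. So the set $\TT^R_{\mathbf w}$ where all $\delta(v\bI_-,F_b)$ are generic is a standard torus too.

For any $u$ the generic value of $\delta_{m,l}$ is $1$, because $O_u$ meets $R_{v,w}$. By \eqref{factor}, $\spl_u(\TT_\omega)=\TT^L_{\mathbf u}\times\TT^R_{\mathbf w}\subset R_{v,u}\times R_{u,w}$. This proves the second claim for one product, and Section~\ref{equiv} gives it for all.
\end{proof}

Suppose $\mathbf w=(i_1,\dots,i_l)$ begins with a word for $v$, and let $w_a=s_{i_1}\cdots s_{i_a}$. Then $\TT^L_{\mathbf w}$ is the intersection of $R_{v,w}$ with the sets $O_{w_a}$, $a>\ell(v)$. This is the locus where the generalized minors $\Delta_{w_a\varpi_{i_a},v\varpi_{i_a}}$ do not vanish, $\varpi_i$ being the affine fundamental weights. So the chart of $\TT^L_{\mathbf w}$ is the cluster of \cite[5.2]{FKR}, and its exchange relations are forced by Proposition~\ref{recog}(a).

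\begin{Thm}\label{standard}
{\rm(a)} The class of standard tori, transported to $\dZ^\alpha$ by $\Psi_v$, is independent of $v$.

{\rm(b)} Every $\eta_\nu$ permutes the standard tori. Thus $\eta_\nu$ is a composition of mutations up to frozen variables.

{\rm(c)} Every $\sm_u$ is an open embedding which takes products of standard tori to standard tori.
\end{Thm}

\begin{proof}
(a) Any two choices of $v$ are joined to an element with all $\ell_v(\cb)$ large by steps $v\mapsto vs$, each of which raises one $\ell_v(\cb)$ by $1$. For such a step $vs>v$ and $ws>w$. Let $F\in R_{vs,ws}$, and let $F'$ be the preceding chamber in its gallery of type $\mathbf ws$. By (T) we have $F'\in R_{v,w}$, say $F'=hv$ with $h\in\bN_-$, and $F$ is the only chamber of its $s$-panel in $\bFl_{vs}$. So $F=hvs$, and $\Psi_{vs}^{-1}(F)=\Psi_v^{-1}(F')$ by Proposition~\ref{Psi}. The map $F\mapsto F'$ identifies $\TT^D_{\mathbf ws}$ with $\TT^D_{\mathbf w}$.

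(b), (c) Let $\alpha=\gamma+\beta$. First assume that $v=z^{-\beta}u$, $u$ and $w=z^\gamma u$ are dominant. Take $F\in R_{v,w}\cap O_u$ as in \eqref{factor}. Then $n_-u=\Psi_u(g)$ with $g=n_-$, and $n_+'u=\Psi_v(g')=g'v$ with $g'\in N_v^-$. Hence $F=n_-'g'v$, and $\Psi_v^{-1}(F)$ is the double coset of
\[
n_-'g'=n_+\cdot g\cdot(n_+'^{-1}g').
\]
Here $n_+,n_+'\in U[z^{\pm1}]$ because $u$ is dominant, and $g_-$ is $u$-normal. The element $n_+'^{-1}g'_+$ is $u$-normal as well. Indeed, at $\infty$ both factors lie in $u\bN_-u^{-1}$, and at $0$ we have $n'_+u\hI=g'v\hI=g'_+u\hI$ by the proof of Proposition~\ref{Psi}. Therefore $\Psi_v^{-1}(F)=\sm_u(g,g')$, so $\sm_u$ is identified with $\spl_u^{-1}$. Corollary~\ref{splice} now proves (c) for such $u$.

We deduce (b) by induction on $|\alpha|$. If $|\alpha|\le1$, then $\dZ^\alpha$ is itself a torus. Otherwise write $\alpha=\gamma+\beta$ with $\gamma,\beta\ne0$, and choose $u$ with all $\ell_u(\cb)$ so large that (c) is known for $u$ and $z^\nu u$. By \eqref{conj} and induction, $\eta_\nu$ takes some standard torus to a standard torus. Being an automorphism, it preserves the whole class. Finally, (b) and \eqref{conj} give (c) for all $u$.
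\end{proof}

\subsection{Continued fractions}\label{stieltjes}
The space $\dZ^{a\alpha_i}$ consists of the fractions $e=R/Q=\sum_{p\ge0}h_pz^{-p-1}$ of degree $a$ with $Q(0)\ne0$. Its points are represented by loops in the $i$-th root $SL_2$. Put
\begin{equation}\label{tau}
H_k^{(p)}=\det(h_{p+r+s})_{0\le r,s<k},\quad\tau_{2k-1}=H_k^{(0)},\quad\tau_{2k}=H_k^{(1)},\quad
c_k=\frac{\tau_k\tau_{k-3}}{\tau_{k-1}\tau_{k-2}},
\end{equation}
with $\tau_k=1$ for $k\le0$. The following facts are classical, see \cite{St} and \cite[Section 5]{GSV}. The moments $h_0,\dots,h_{2a-1}$ identify $\dZ^{a\alpha_i}$ with the subset $\tau_{2a-1}\tau_{2a}\ne0$ of $\CC^{2a}$, and $\tau_1,\dots,\tau_{2a}$ are irreducible polynomials. The set where they are all nonzero is a torus with coordinates $c_1,\dots,c_{2a}$. It consists of the Stieltjes fractions
\begin{equation}\label{S}
e=c_1/\big(z-c_2/\big(1-c_3/\big(z-\dots-c_{2a-1}/(z-c_{2a})\big)\big)\big).
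\end{equation}
All $c_k$ are positive iff $e$ has $a$ distinct positive poles with positive residues.

Now order the support $\{i:a_i>0\}$ of $\alpha$; from here on $i,j$ run over the support. Put
\[
\tilde\rho_{j,r}=\rho_{j,r}\prod_{i<j}Q_i(w_{j,r})^{-m_{ij}} .
\]
Let $\tau_{j,k}$ and $c_{j,k}$, $1\le k\le2a_j$, be the functions \eqref{tau} of the moments $\sum_r\tilde\rho_{j,r}w_{j,r}^p$.

\begin{Prop}\label{hankel}
There is an open embedding $\iota\colon\prod_j\dZ^{a_j\alpha_j}\to\dZ^\alpha$ under which $w_{j,r}$ and $\tilde\rho_{j,r}$ are the poles and residues on the $j$-th factor. The $\tau_{j,k}$ are coordinates on a standard torus $\TT$ contained in its image.
\end{Prop}

\begin{proof}
We first show by induction on $a$ that the torus \eqref{S} is standard. For $a=1$ it is all of $\dZ^{\alpha_i}$. The point $\rho/(z-w)$ is represented by $Mz^{\alpha_i}$, where
\[
M=\begin{pmatrix}-1/w&\rho\\-z/(\rho w)&z-w\end{pmatrix}
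\]
and $M_-$ is $1$-normal. Let $g$, with $1$-normal $g_+$, represent $e'\in\dZ^{(a-1)\alpha_i}$. For $u=z^{-\alpha_i}$ we get $\sm_u(Mz^{\alpha_i},\eta_{-\alpha_i}g)=Mgz^{\alpha_i}$. The corresponding fraction is
\[
\frac{\rho-e'/w}{z-w-ze'/(\rho w)}=\frac{\rho}{z-w/\big(1-e'/(\rho w)\big)} .
\]
As $e'$ runs over the Stieltjes fractions of degree $a-1$, this runs over those of degree $a$. Theorem~\ref{standard} completes the induction.

Next let $\gamma,\beta$ have disjoint supports. Points of $\dZ^\gamma$ and $\dZ^\beta$ have normal representatives $g,g'$ in the corresponding Levi subgroups. Then $g_-$ commutes with $g'_+$, so $(gg')_+=g_+\cdot g_0g'_+g_0^{-1}$ and $(gg')_0=g_0g_0'$. Hence the ordered product of points of the $\dZ^{a_j\alpha_j}$ has the same $Q_j$, and its $e_j$ is multiplied by $\prod_{i<j}(Q_i/z^{a_i})^{m_{ij}}$. Applying translations to the factors removes the powers of $z$. This defines $\iota$, and both claims follow from Theorem~\ref{standard}.
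\end{proof}

\section{The Hankel seed and the superpotential}\label{explicit}

\subsection{Boundary divisors}
We return to arbitrary $K$, and view $\TT\subset\dZ^\alpha\subset\dW^K_\mu$. Define prime divisors of $\dW^K_\mu$ as the closures of the following sets. Let $\iota'$ be the embedding $\iota$ for the reversed order.

$D_{j,k}$, for $1\le k\le2a_j-2$: the set $\tau_{j,k}=0$ in the image of $\iota$.

$C_{ij}$, for adjacent $i<j$: the set where $Q_i,Q_j$ have a common root, in the image of $\iota'$.

$S_{n,j}$, for $\langle\lambda_n,\ca_j\rangle>0$: the set $Q_j(z_n)=0$ in the image of $\jmath'\circ\iota$.

\begin{Thm}\label{seed}
The components of $\dW^K_\mu\setminus\TT$ are the divisors $D_{j,k}$, $C_{ij}$, $S_{n,j}$, and
\begin{equation}\label{div}
\operatorname{div}\tau_{j,k}=-\sum_{i<j}m_{ij}C_{ij}+
\begin{cases}
D_{j,k},&k\le2a_j-2,\\[2pt]
\sum_{i>j}m_{ij}C_{ji}+\sum_n\langle\lambda_n,\ca_j\rangle S_{n,j},&k\ge2a_j-1.
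\end{cases}
\end{equation}
The ring of functions on $\widetilde{\mathcal W}^K_\mu$ is the upper cluster algebra of the seed whose mutable variables are equations of these divisors, with
\begin{equation}\label{y}
\hy(D_{j,k})=\frac{c_{j,k+2}}{c_{j,k+1}},\qquad
\hy(C_{ij})=-\frac{c_{j,2}}{c_{i,2a_i}},\qquad
\hy(S_{n,j})=-\frac{z_n}{c_{j,2a_j}}
\end{equation}
and exchange matrix $b_{D,D'}=\ord_D\hy(D')$. This cluster structure is compatible with \eqref{bracket}. Up to frozen factors it is independent of the order, and contains the chart of every standard torus of $\dZ^\alpha$.
\end{Thm}

\begin{proof}
At a general point of $C_{ij}$ exactly one difference $w_{i,r}-w_{j,s}$ vanishes, and it is a local equation. By the definition of $\iota'$, the residue $\rho_{i,r}$ has order $m_{ji}$ there and all other residues have order $0$. So $\tilde\rho_{i,r}$ has order $m_{ji}$, $\tilde\rho_{j,s}$ has order $-m_{ij}$, and the other $\tilde\rho$ have order $0$. Along $S_{n,j}$ a local equation is $w_{j,r}-z_n$. By Section~\ref{two}, $\tilde\rho_{j,r}$ has order $\langle\lambda_n,\ca_j\rangle$ there, and the other $\tilde\rho$ have order $0$. Now \eqref{div} follows from the Cauchy--Binet expansion
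\[
H_k^{(p)}=\sum_{|J|=k}\ \prod_{r\in J}\tilde\rho_rw_r^p\prod_{r<s\in J}(w_r-w_s)^2 .
\]
In particular, all our divisors lie outside $\TT$.

We check that there are no others. On $\dZ^\alpha$ the number of boundary divisors of $\TT$ is $2|\alpha|$ minus the rank of the group of units modulo constants. The space $\dZ^\alpha$ is a product over the connected components of the support. The $Q_j(0)$ and the functions $F_\alpha$ of the factors are independent units. Since the support is a forest, the number of divisors is at most $\sum(2a_j-2)$ plus the number of edges. This is the number of the $D_{j,k}$ and $C_{ij}$.

By transposition, the images of $\jmath$ and $\jmath'$ have equally many boundary divisors. Suppose the image of $g$ in each $\Gr^{\lambda_n}$ lies in the open $U[[z-z_n]]$-orbit. Then $g\in U[z]\,\sk\,G[z^{\pm1}]$, so $g$ is in the image of $\jmath'$. The complement of this orbit is the union of the preimages of the Schubert divisors of the partial flag variety $G\cdot(z-z_n)^{\lambda_n}$. There is one for each $j\in I$ with $\langle\lambda_n,\ca_j\rangle>0$. On it the leading term of the lowest matrix coefficient vanishes, that is, $Q_j(z_n)=0$; so it meets the slice only if $a_j>0$. It defines an $N_v^+$-stable prime divisor of $Z^K_w$, which by \eqref{KL} meets $R^K_{v,w}$ in at most one prime divisor. So the $S_{n,j}$ are all the divisors outside $\dZ^\alpha$.

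The monomials \eqref{y} are primitive, and we claim that each equals $-1$ on its divisor. The expansion above gives $c_{i,2a_i}=w_{i,r}$ and $c_{j,2}=w_{j,s}$ on $C_{ij}$, and $c_{j,2a_j}=w_{j,r}$ on $S_{n,j}$. Dropping the index $j$, we have $\hy(D_{j,k})=\tau_{k+2}\tau_{k-1}^2/(\tau_{k-2}\tau_{k+1}^2)$. Here we use the Desnanot--Jacobi identity
\[
H_d^{(p-1)}H_d^{(p+1)}=(H_d^{(p)})^2+H_{d+1}^{(p-1)}H_{d-1}^{(p+1)} .
\]
On $H_d^{(0)}=0$ take $p=1$ with sizes $d,d-1$, and eliminate $H^{(2)}_{d-1}$. On $H_d^{(1)}=0$ take $p=0$ with sizes $d,d+1$, and eliminate $H^{(-1)}_{d+1}$. In both cases the result is $\hy=-1$.

By Proposition~\ref{recog}(a), \eqref{y} is a seed up to inversions. One reads off from \eqref{div} that $b_{D,D'}$ and $b_{D',D}$ have opposite signs, so no inversion is needed. The remaining claims follow from Propositions~\ref{recog} and~\ref{hankel}, since the bundle is trivial over $\dZ^\alpha$ and mutations there are mutations of the slice.
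\end{proof}

\begin{Rem}\label{markov}
The ordinary cluster algebra of this seed can be smaller than the upper one. Let $G=PGL_2$, $a=2$, and let there be one singular point $z_1=1$ with $\langle\lambda_1,\ca\rangle=4$. The mutable variables are $\tau_1,\tau_2$ and an equation $x$ of $S$. By \eqref{div}, $\tau_3=fx^4$ and $\tau_4=f'\tau_3$ with invertible $f,f'$. The three functions $\hy$ are $fx^4/\tau_2^2$, $f'\tau_1^2/(fx^4)$ and $-\tau_2/(f'\tau_1)$. Every mutation changes the $3\times3$ exchange matrix to its negative. Give $\tau_1,\tau_2,x$ the degrees $1,1,\frac12$, and the units degree $0$. Then every mutable cluster variable has degree $1$ or $\frac12$, so the degree $0$ part of the cluster algebra is spanned by units. But the regular function
\[
w_1+w_2=c_2+c_3+c_4=\frac{\tau_2}{\tau_1}+\frac{fx^4}{\tau_1\tau_2}+\frac{f'\tau_1}{\tau_2}
\]
has degree $0$ and is not in their span.
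\end{Rem}

\subsection{The Gaiotto--Witten superpotential}
Let $K=1$ again. A \emph{positive part} of $\dZ^\alpha$ is obtained by rescaling the variables of a standard seed so that all $t_k=1$, and taking the set $P$ where they are all positive. Equivalently, $P$ is a coset of $\RR_{>0}^{2|\alpha|}$ in the torus on which all $\hy_k>0$. Mutations do not change $P$. A regular function is \emph{totally positive} with respect to $P$ if it has nonnegative Laurent coefficients in every cluster, the variables being scaled to be positive on $P$. The term $F_\alpha$ of \eqref{GW} is invertible, hence a frozen monomial, so only the first sum is in question.

Let $\epsilon_i,\sigma_i$ be complex numbers of modulus $1$, with $\epsilon_i=-\epsilon_j$ for adjacent $i,j$ in the support. Let $P_{\epsilon,\sigma}$ be the set of monopoles for which each $e_i$ has $a_i$ distinct poles in $\epsilon_i\RR_{>0}$, with residues in $\sigma_i\RR_{>0}$.

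\begin{Thm}\label{positive}
{\rm(a)} Each $h_{i,p}$, $p\in\ZZ$, is a cluster monomial up to a frozen factor, and a cluster variable if $a_i\ge2$.

{\rm(b)} The positive parts of $\dZ^\alpha$ are exactly the sets $P_{\epsilon,\sigma}$.

{\rm(c)} A finite sum $\sum\kappa_{i,p}h_{i,p}$ is totally positive with respect to $P_{\epsilon,\sigma}$ if and only if $\sigma_i\epsilon_i^p\kappa_{i,p}\ge0$ for all $p$ and all $i$ in the support of $\alpha$.
\end{Thm}

\begin{proof}
(a) Choose an order in which $i$ is first. Then $h_{i,0}=\tau_{i,1}$, and the claim for $p=0$ follows from \eqref{div}. For other $p$ apply $\eta_i^p$ and Theorem~\ref{standard}(b).

(b) By \eqref{y}, all $\hy$ are positive iff $c_{j,2},\dots,c_{j,2a_j}$ have a common phase $\epsilon_j$, and these phases are opposite at adjacent vertices. The phase of $c_{j,1}$ is arbitrary. Scaling the $w_{j,r}$ scales $c_{j,2},\dots,c_{j,2a_j}$, and scaling the $\tilde\rho_{j,r}$ scales $c_{j,1}$. So by Section~\ref{stieltjes} the coset consists of the points with distinct $w_{j,r}\in\epsilon_j\RR_{>0}$ for each $j$, and with all $\tilde\rho_{j,r}$ having the phase of $c_{j,1}$. There $Q_i(w_{j,r})\in\epsilon_j^{a_i}\RR_{>0}$ for adjacent $i,j$. So prescribing a common phase for the $\tilde\rho_{j,r}$ is the same as prescribing one for the $\rho_{j,r}$.

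(c) On $P_{\epsilon,\sigma}$ the function $h_{i,p}$ has phase $\sigma_i\epsilon_i^p$. Cluster variables have nonnegative Laurent coefficients in every cluster \cite{GHKK}, so the condition is sufficient by (a). Conversely, $T$ and the loop rotation act on $\dZ^\alpha$, and the $\tau_{j,k}$ are homogeneous. The $h_{i,p}$ have pairwise distinct weights, so their Laurent expansions on $\TT$ have no common monomials. Hence each summand of a totally positive sum is nonnegative on $P_{\epsilon,\sigma}$.
\end{proof}

Taking $\epsilon_i=\pm1$ and $\sigma_i=1$, we see that \eqref{GW} is positive when the polynomials $\sum_p\kappa_{i,p}(\epsilon_iz)^p$ have nonnegative coefficients. On the other hand, if $\sum_p\kappa_{i,p}z^p=1+z$ at two adjacent vertices of the support, then (c) would force $\epsilon=1$ at both. So this superpotential is not positive with respect to any positive part.

\begin{Rem}
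For a real pinning, Lusztig's totally positive part of $R_{v,w}$ is an orthant of the Deodhar torus and a connected component of $R_{v,w}(\RR)$, see \cite{BH}. If some $\hy_k$ were negative on it, we could leave the torus along a real path with $x_k'=0$ and $x_k\to0$. So $\Psi_v$ identifies Lusztig's positive part with one of the sets $P_{\epsilon,\sigma}$, with $\epsilon_i,\sigma_i=\pm1$.
\end{Rem}

\begin{thebibliography}{GHKK}

\bibitem[AB]{AB} P.~Abramenko, K.~Brown, \emph{Buildings: theory and applications}, Springer, 2008.

\bibitem[BH]{BH} H.~Bao, X.~He, \emph{Product structure and regularity theorem for totally nonnegative flag varieties}, Invent. Math. \textbf{237} (2024).

\bibitem[BY]{BY} H.~Bao, J.~Y.~Ye, \emph{Upper cluster structure on Kac--Moody Richardson varieties}, arXiv:2506.10382.

\bibitem[BD]{BD} Y.~Billig, M.~Dyer, \emph{Decompositions of Bruhat type for the Kac--Moody groups}, Nova J. Algebra Geom. \textbf{3} (1994).

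\bibitem[BDF]{BDF} A.~Braverman, G.~Dobrovolska, M.~Finkelberg, \emph{Gaiotto--Witten superpotential and Whittaker $D$-modules on monopoles}, Adv. Math. \textbf{300} (2016).

\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg, H.~Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019).

\bibitem[De]{De} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. \textbf{79} (1985).

\bibitem[ES]{ES} P.~Etingof, O.~Schiffmann, \emph{Lectures on quantum groups}, International Press, 2002.

\bibitem[EL]{EL} S.~Evens, J.-H.~Lu, \emph{On the variety of Lagrangian subalgebras, II}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006).

\bibitem[FKMM]{FKMM} M.~Finkelberg, A.~Kuznetsov, N.~Markarian, I.~Mirkovi\'c, \emph{A note on a symplectic structure on the space of $G$-monopoles}, Comm. Math. Phys. \textbf{201} (1999); erratum, \textbf{334} (2015).

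\bibitem[FKR]{FKR} M.~Finkelberg, A.~Kuznetsov, L.~Rybnikov, \emph{Towards a cluster structure on trigonometric zastava}, with an appendix by G.~Dobrovolska, Selecta Math. \textbf{24} (2018); arXiv:1504.05605.

\bibitem[FT]{FT} M.~Finkelberg, A.~Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. \textbf{330} (2019); arXiv:1708.01795.

\bibitem[FZ]{FZ} S.~Fomin, A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007).

\bibitem[GLS]{GLS} P.~Galashin, T.~Lam, M.~Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem[GSV]{GSV} M.~Gekhtman, M.~Shapiro, A.~Vainshtein, \emph{Generalized B\"acklund--Darboux transformations for Coxeter--Toda flows from a cluster algebra perspective}, Acta Math. \textbf{206} (2011).

\bibitem[GKSS]{GKSS} E.~Gorsky, S.~Kim, T.~Scroggin, J.~Simental, \emph{Splicing braid varieties}, arXiv:2505.08211.

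\bibitem[GHK]{GHK} M.~Gross, P.~Hacking, S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015).

\bibitem[GHKK]{GHKK} M.~Gross, P.~Hacking, S.~Keel, M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[HK]{HK} P.~Hacking, S.~Keel, \emph{Mirror symmetry and cluster algebras}, Proceedings of the ICM 2018.

\bibitem[KWY]{KWY} A.~Knutson, A.~Woo, A.~Yong, \emph{Singularities of Richardson varieties}, Math. Res. Lett. \textbf{20} (2013).

\bibitem[SS]{SS} G.~Schrader, A.~Shapiro, \emph{$K$-theoretic Coulomb branches of quiver gauge theories and cluster varieties}, arXiv:1910.03186, revised 2026.

\bibitem[SW]{SW} L.~Shen, D.~Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[St]{St} T.-J.~Stieltjes, \emph{Recherches sur les fractions continues}, Ann. Fac. Sci. Toulouse \textbf{8} (1894).

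\end{thebibliography}

\end{document}
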